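\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Rem}{\mathsf R}
\newcommand{\PP}{\mathsf P}
\newcommand{\BB}{\mathsf B}
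\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Willmore flow from a nonlocal interaction of Wasserstein type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the gradient flow of the Peletier--R\"oger membrane energy, which
adds to the perimeter of a set the cost of transporting it into its
complement. We prove, in every dimension, that a thin tube around a
hypersurface follows an area-preserving flow of Willmore type for as long as
that flow is smooth and embedded, with an error quadratic in the thickness.
The proof uses the ridge of the Kantorovich potential to turn the transport
term into a local one. In three dimensions we also construct equilibrium
vesicles of every genus, and show that they are asymptotically stable within
their symmetry class.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the motion of sets driven by surface tension and by the
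cost of transporting a set into its own complement. For $E\subset\R^N$ of
finite volume, $N=n+1\ge2$, that cost is
\begin{equation}\label{eq:W}
 \W_1(E)\coloneqq\inf\big\{W_1(E,F)\colon |F|=|E|,\ |E\cap F|=0\big\},
\end{equation}
where $W_1(E,F)$ is the $1$-Wasserstein distance between the Lebesgue
measures on $E$ and on $F$.

Burchard, Carazzato and Topaloglu \cite{BCT} showed that, for the analogous
cost with exponent $p>1$, the ball is the most expensive set of its volume.
Candau-Tilh, Goldman and Merlet \cite{CGM} proved this for a class of radial
costs that includes \eqref{eq:W}. Transport therefore opposes the perimeter
$P$. Minimizers of a weighted sum of the two exist \cite{BCL,XZ,NTV,CG}, and
they are balls if the transport has a small weight \cite{CG}.

The motivation for these works comes from the opposite regime. Peletier and
R\"oger \cite{PR} regard $E$ and $F$ as the tails and the heads of lipid
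molecules, and assign to $E$ the energy
\begin{equation}\label{eq:G}
 \G_\eps(E)\coloneqq\frac1{\eps^2}
 \Big(P(E)+\frac1{\eps^2}\W_1(E)-\frac2\eps|E|\Big),
\end{equation}
with $|E|/\eps$ of order one and $\eps$ small. The model contains no surface
and no curvature, and its purpose is to explain how elastic membranes emerge
nonetheless. The expected limit of $\G_\eps$, on layers of thickness $2\eps$
around a hypersurface $M$, is twice the bending energy
\begin{equation}\label{eq:Q}
 \Q(M)\coloneqq\int_M\Big(\frac14H^2-\frac16\sigma_2\Big),
 \qquad\text{whose gradient is}\qquad
 \Q'=-\frac12\Delta H-\frac14H^3+H\sigma_2-\frac12\sigma_3 .
\end{equation}
Here $\sigma_j$ are the elementary symmetric functions of the principal
curvatures and $H=\sigma_1$. For $N=2$ this is Euler's elastica, and
$\Gamma$-convergence is proved in \cite{PR}. For $N=3$ it is the Willmore
energy up to a topological constant. In that case Lussardi, Peletier and
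R\"oger \cite{LPR} proved the upper bound and a lower estimate, and conjectured
the $\Gamma$-limit.

Convergence of energies does not tell whether a membrane keeps its structure
while it moves, nor how it moves, nor whether it can rest in shapes other than
the ground state. We answer these questions in the smooth regime. The first
variation of $\W_1$ is $2u$, where $u$ is the Kantorovich potential of $E$
(Definition~\ref{def:potential}). So the volume-preserving $L^2$-gradient flow
of $\G_\eps$ moves $\partial E$ with outer normal velocity $V$ given by
\begin{equation}\label{eq:flow}
 \eps^2V=-H_{\partial E}-\frac2{\eps^2}u+\mu(t),\qquad
 \mu(t)=\fint_{\partial E}\Big(H_{\partial E}+\frac2{\eps^2}u\Big).
\end{equation}
This is a second-order equation, a mean curvature flow with a nonlocal
Lipschitz forcing. We compare it with the fourth-order, area-preserving flow
\begin{equation}\label{eq:limit}
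 v=-\Q'(M_t)+\Lambda(t)H,\qquad
 \Lambda(t)=\frac{\int_{M_t}\Q'H}{\int_{M_t}H^2},
\end{equation}
where $v$ is the velocity of $M_t$ along its outer normal $\nu_t$.

\begin{mainthm}
Let $(M_t)_{t\in[0,T]}$ be a smooth solution of \eqref{eq:limit} made of
closed embedded hypersurfaces of $\R^N$, and let $k\in\mathbb N$. There are
$\eps_0,C>0$ such that, for $\eps\le\eps_0$, the flow \eqref{eq:flow} has a
unique classical solution on $[0,T]$ with $E(0)=\{\dist(\cdot,M_0)<\eps\}$.
It has the form
\[
 E(t)=\big\{y+r\nu_t(y)\colon y\in M_t,\
 -\eps+f_-(y,t)<r<\eps+f_+(y,t)\big\},
\]
and for every $t\in[0,T]$
\[
 \|f_\pm(\cdot,t)\|_{C^k(M_t)}+\big|\G_\eps(E(t))-2\Q(M_t)\big|\le C\eps^2 .
\]
The same holds for the unconstrained flows, in which $\mu\equiv2/\eps$ and
$\Lambda\equiv0$.
\end{mainthm}

For $N=3$ the two limits are the area-preserving Willmore flow and the
Willmore flow. We also prove that nondegenerate equilibria of \eqref{eq:limit}
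give rise to equilibria of \eqref{eq:flow} (Theorem~\ref{thm:equilibria}). If
$M_t$ converges to a strictly stable one, then $E(t)$ exists for all times and
converges as well (Theorem~\ref{thm:longtime}). As a consequence, the model
has equilibrium vesicles of every genus in $\R^3$ (Corollary~\ref{cor:genus}).

We know of no earlier rigorous result on the dynamics of \eqref{eq:G}, or on
its equilibria of positive genus. The closest results concern phase fields.
Fei and Liu \cite{FL} derived the Willmore flow from a fourth-order
phase-field equation, for $N=2,3$ and well-prepared data, by matched
asymptotics and a spectral inequality. Rizzi \cite{Ri} constructed stationary
phase fields near the Clifford torus, using its nondegeneracy up to conformal
maps, as we also do. For the functionalized Cahn--Hilliard energy, flows of
Willmore type were derived formally in \cite{DP,PW}, and rigorously for nearly
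circular curves in \cite{CP}. All these energies already contain the square of
a diffuse curvature. In \eqref{eq:flow}, by contrast, bending is what remains
after surface tension and transport have cancelled.

\begin{remark}
We treat only the exponent $p=1$, which is the one of the membrane model, and
we stop when $M_t$ becomes singular or touches itself. Our results neither use
nor imply the $\Gamma$-$\liminf$ inequality conjectured in \cite{LPR}.
\end{remark}

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} collects the properties of potentials, proves
uniqueness for \eqref{eq:flow}, and introduces the coordinates used
afterwards. The parametrization by transport rays and mass comes from
\cite{PR,LPR}; see also \cite{EFG}. Those works start from $\partial E$. We go
in the opposite direction: we prescribe the ridge of the potential and its
height, and recover $E$ from them. The Main Theorem is then proved in
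Section~\ref{sec:flow}, in three steps:
\begin{enumerate}
\item in the new unknowns, \eqref{eq:flow} becomes a system which is smooth up
to $\eps=0$ as a function of suitably weighted derivatives;
\item its linearization is triangular to leading order, and is invertible
uniformly in $\eps$;
\item an explicit approximate solution with two initial layers is corrected by
a contraction argument.
\end{enumerate}
Section~\ref{sec:equilibria} deals with equilibria and long times.
Appendix~\ref{sec:tube} shows that tubes can be written in our coordinates.

\subsection*{Notation}
On a hypersurface with outer normal $\nu$ we write $A=d\nu$ for the shape
operator, $\nabla^k$ for symmetrized covariant derivatives, and
$D\coloneqq\eps\nabla$. The area of $M$ is $|M|$. Unless stated otherwise,
constants do not depend on $\eps$. By \emph{Newton's lemma} we mean the
following consequence of the contraction principle. Let $\mathcal F$ be a
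$C^2$ map between Banach spaces, defined on $B_\delta(x_0)$, with
$d^2\mathcal F$ and $d\mathcal F(x_0)^{-1}$ bounded by $C$. If
$\|\mathcal F(x_0)\|$ is small in terms of $C$ and $\delta$, then $\mathcal F$
has a zero within distance $2C\|\mathcal F(x_0)\|$ of $x_0$.

\section{Preliminary results}\label{sec:prelim}

\subsection{The transport problem and its potentials}
If $u\ge0$ is integrable and $1$-Lipschitz, then
$\int_Eu-\int_Fu\le W_1(E,F)$ for every competitor $F$ in \eqref{eq:W}. Hence
\begin{equation}\label{eq:weak}
 \int(2\chi_E-1)u\,dx\le\W_1(E).
\end{equation}

\begin{defin}[Potential]\label{def:potential}
A \emph{potential} of $E$ is an integrable $1$-Lipschitz function $u\ge0$ for
which \eqref{eq:weak} is an equality.
\end{defin}

Every bounded set has a potential, by Kantorovich duality
\cite[Sections 3 and 4]{CGM}. We need this fact only for the last part of the
next lemma, which identifies \eqref{eq:flow} as a gradient flow.

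\begin{lemma}[First variation]\label{lem:potential}
Let $u,\tilde u$ be potentials of bounded sets $E,\tilde E$. Then
$\sup u\le C_N|E|^{1/N}$ and
\begin{equation}\label{eq:monotone}
 2\int(\chi_{\tilde E}-\chi_E)u\le\W_1(\tilde E)-\W_1(E)
 \le2\int(\chi_{\tilde E}-\chi_E)\tilde u .
\end{equation}
Suppose that $\partial E$ is $C^2$ and that $u$ is the only potential of $E$.
If $E_\tau$ is a smooth deformation of $E$ with normal velocity $V$, then
$\frac d{d\tau}\W_1(E_\tau)|_{\tau=0}=2\int_{\partial E}uV$.
\end{lemma}

\begin{proof}
Since $\W_1(E)\ge0$, we have $c_N(\sup u)^{N+1}\le\int u\le2|E|\sup u$.
Inequality \eqref{eq:weak}, for $(\tilde E,u)$ and for $(E,\tilde u)$, gives
\eqref{eq:monotone}. Potentials $u_\tau$ of $E_\tau$ are equibounded and
equi-Lipschitz. By Fatou's lemma and the left inequality in
\eqref{eq:monotone}, every locally uniform limit as $\tau\to0$ is a potential
of $E$. Thus $u_\tau\to u$, and we conclude by dividing \eqref{eq:monotone} by
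$\tau$.
\end{proof}

A \emph{classical solution} of \eqref{eq:flow} is a family of bounded open
sets whose boundaries are parametrized by embeddings of class
$C([0,T];C^2)\cap C^1([0,T];C^0)$, such that \eqref{eq:flow} holds at each
time with some potential of $E(t)$.

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $E(t)$ be a classical solution with a parametrization of class
$C^1([0,T];C^4)$. Then every classical solution $\tilde E(t)$ with
$\tilde E(0)=E(0)$ coincides with $E(t)$.
\end{lemma}

\begin{proof}
Here constants may depend on $\eps$ and on both solutions. Suppose that the
solutions agree at time $t_0$. For $t$ near $t_0$, $\partial\tilde E$ is the
normal graph over $S=\partial E$ of a function $w$ that is bounded in $C^2$.
Since $\tilde V$ is bounded and $\tilde u$ is Lipschitz, subtracting the
equations gives
\[
 \eps^2\dot w=\Delta w-2\eps^{-2}(\tilde u-u)+\tilde\mu-\mu+O(|w|+|\nabla w|)
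 \qquad\text{on }S,
\]
where the dot is the normal time derivative. By \eqref{eq:monotone},
\[
 0\le\int(\chi_{\tilde E}-\chi_E)(\tilde u-u)
 \le\int_S(\tilde u-u)w+C\int_Sw^2 .
\]
The multipliers are bounded, and $|\tilde E|=|E|$ gives
$|\int_Sw|\le C\int_Sw^2$; in the unconstrained case $\tilde\mu=\mu$. Testing
the equation with $w$ therefore yields $\frac d{dt}\int_Sw^2\le C\int_Sw^2$.
So $w=0$ for a short time after $t_0$, and the lemma follows by continuity.
\end{proof}

\subsection{Properties of bilayers}
Let $M$ be a closed embedded hypersurface and $\zeta$ a function on $M$. We
assume that $M$ has a tubular neighbourhood of width $1/K$, that
$|\nabla^kA|\le K$ for $k\le2$, that $|D^k\zeta|\le K$ for $k\le4$, and that
$\eps$ is small in terms of $K$. Define
\[
 \ell\coloneqq2\eps+\eps^3\zeta,\qquad
 \theta_\pm\coloneqq-\nabla\ell\pm\sqrt{1-|\nabla\ell|^2}\,\nu,\qquad
 X_\pm(x,r)\coloneqq x+r\theta_\pm(x).
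\]
Since $\theta_\pm=\pm\nu+O(\eps)$ in $C^1$, the maps $X_\pm$ embed
$M\times[0,3\eps]$ on the two sides of $M$. Let $J_\pm(x,r)$ be their
Jacobians, and set $m_\pm(x,r)=\int_0^rJ_\pm(x,r')\,dr'$. We define
$h_\pm(x)=\eps\rho_\pm(x)$ by the mass balance
\begin{equation}\label{eq:balance}
 2m_\pm(x,h_\pm(x))=m_\pm(x,\ell(x)).
\end{equation}

\begin{defin}[Bilayer]
The \emph{bilayer} with ridge $M$ and profile $\zeta$ is the set
\[
 E\coloneqq\textstyle\bigcup_\pm\{X_\pm(x,r)\colon x\in M,\ 0\le r<h_\pm(x)\}.
\]
Its boundary consists of two sheets $S_\pm$, parametrized over $M$ by
$X_\pm(x,h_\pm(x))$.
\end{defin}

\begin{lemma}[The potential of a bilayer]\label{lem:bilayer}
Put $u(X_\pm(x,r))=\ell(x)-r$ for $0\le r\le\ell(x)$, and $u=0$ elsewhere.
Then $u$ is the only potential of $E$.
\end{lemma}

\begin{proof}
We have $\theta_\pm\cdot dX_\pm=dr-d\ell$, so $\nabla u=-\theta_\pm$ on the
two halves of $\{u>0\}$. As $u$ is continuous, it is $1$-Lipschitz. Let
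$F=\{u>0\}\setminus E$, and let $\mathsf T$ move each point of $E\setminus M$
along its ray so that $m_\pm$ increases by $m_\pm(x,h_\pm)$. By
\eqref{eq:balance}, $\mathsf T$ is a measure-preserving map onto $F$. Moreover
$|z-\mathsf Tz|=u(z)-u(\mathsf Tz)$. Hence $\W_1(E)\le\int_Eu-\int_Fu$, so $u$
is a potential and $\mathsf T$ is optimal.

If $\tilde u$ is another potential, then
\[
 \int_E|z-\mathsf Tz|\,dz
 =\int_E\big(\tilde u(z)-\tilde u(\mathsf Tz)\big)\,dz
 -\int_{\R^N\setminus(E\cup F)}\tilde u .
\]
So $\tilde u=0$ outside $E\cup F$, and $\tilde u$ decreases with unit slope on
every segment $[z,\mathsf Tz]$. These segments cover the rays, whence
$\tilde u=u$.
\end{proof}

Suppose now that $M$ moves with normal velocity $v$, and let $\dot\zeta$ be
the normal time derivative of $\zeta$. Let $V_\pm$ and $H_\pm$ be the outer
normal velocity and the mean curvature of $S_\pm$, regarded as functions on
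$M$. We put
\[
 \Psi_\pm\coloneqq\eps H_\pm+\frac2\eps(\ell-h_\pm)-2,
\]
so that $\eps^{-3}\Psi$ is the gradient of $\G_\eps$. For any pair $f_\pm$ we
write $f_e=\frac12(f_++f_-)$ and $f_o=\frac12(f_+-f_-)$ for its even and odd
parts. The symbol $\Rem$ stands for any function of $\eps$ and of
\begin{equation}\label{eq:jet}
 (\nabla^kA)_{k\le2},\qquad(D^k\zeta)_{k\le4},\qquad(D^kv)_{k\le2},\qquad
 (\eps^4D^k\dot\zeta)_{k\le2}
\end{equation}
that is smooth up to $\eps=0$. The symbol $\BB$ stands for any linear form in
$(D^k\zeta)_{1\le k\le4}$ and $(\eps^4D^k\dot\zeta)_{0\le k\le2}$ whose
coefficients are linear in $A$ for even $k$, and linear in $\eps\nabla A$ for
odd $k$. Finally,
\[
 \PP\coloneqq1+\tfrac12\eps^2\Delta+\tfrac12\eps^4\Delta^2 .
\]

\begin{prop}[Normal form]\label{prop:normal}
For a bilayer we have
\begin{align}
 \eps^{-3}\Psi_o&=\Q'(M)-\zeta H+\BB+\eps^2\Rem,&
 \eps^{-2}\Psi_e&=\PP\zeta+\eps^2\Rem,\label{eq:Psi}\\
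 V_o&=(1-\tfrac12\eps^2\Delta)v+\BB+\eps^2\Rem,&
 \eps V_e&=\tfrac12\eps^4(1-\eps^2\Delta)\dot\zeta+\eps^2\Rem,\label{eq:V}\\
 \frac{|E|}{2\eps}&=\int_M\Big(1+\frac{\eps^2}2\zeta
 +\frac{4\eps^2}3\sigma_2+\eps^4\Rem\Big),&
 \G_\eps(E)&=2\Q(M)+\eps^2\int_M\Rem .\label{eq:vol}
\end{align}
The area elements of $S_\pm$ are $1\pm\eps H+\eps^2\Rem$, and
\begin{equation}\label{eq:rho}
 \rho_\pm=1\pm\tfrac12\eps H
 +\tfrac12\eps^2\big((1-\eps^2\Delta)\zeta-|A|^2\big)+\eps^3\Rem,
\end{equation}
where the last remainder depends only on $\eps$, $A$ and $(D^k\zeta)_{k\le2}$.
\end{prop}

\begin{proof}
We first use symmetry to list the terms that can occur, and then find their
coefficients from two special cases.

\medskip\noindent\emph{Step 1.}
Put $a=\eps A$ and $\eta=\eps^2\zeta$. At a point of $M$, the symmetric
tensors $(D^ka)_{k\le2}$ and $(D^k\eta)_{k\le4}$ are free coordinates for the
$4$-jet of $(M,\ell)$ modulo rigid motions. Equation \eqref{eq:balance}
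determines $\rho_\pm$ from the $2$-jet by the implicit function theorem, and
the construction commutes with dilations. Consequently $\rho_\pm$, $\Psi_\pm$,
the area elements, and the densities on $M$ of $|E|/\eps$ and $\eps^2\G_\eps$
are universal smooth functions of these tensors near zero. Likewise $V_\pm$ is
a linear form in $D^kv$ and $\eps D^k\dot\eta$, $k\le2$, with such functions
as coefficients.

All these expressions are $O(n)$-invariant. In particular, each monomial of
their Taylor expansions contains an even number of derivatives $D$. Reversing
$\nu$ exchanges the two sheets and changes the signs of $a$ and $v$. In terms
of \eqref{eq:jet}, a factor $D^ka$ has order $\eps^{k+1}$, and a factor
$D^k\eta$ has order $\eps^2$. Thus, apart from the velocities, an odd part
equals $\eps^5\Rem$ plus monomials of the types
\[
 a,\qquad a^3,\qquad D^2a,\qquad a\,D^k\eta\ \ (k\text{ even}),\qquad
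 Da\,D^k\eta\ \ (k\text{ odd}),
\]
and an even part equals $\eps^4\Rem$ plus monomials of the types $1$, $a^2$,
and $D^k\eta$ with $k$ even. The latter enter through their full traces, and
the full trace of $D^4\eta$ is $\eps^4\Delta^2\eta+\eps^4\Rem$.

In $V_o$, the coefficient of $D^kv$ is even in $a$, so it is a constant plus
$\eps^2\Rem$. The coefficient of
$\eps D^k\dot\eta=\eps^{-1}(\eps^4D^k\dot\zeta)$ is odd in $a$. Up to
$\eps^3\Rem$ it is linear in $a$ for even $k$, and in $Da$ for odd $k$, so it
contributes $\BB+\eps^2\Rem$. In $V_e$ the parities are exchanged, so the
terms containing $v$ contribute $\eps^2\Rem$ to $\eps V_e$.

It remains to identify the terms that contain no derivative of $\zeta$, and
the linear terms at the flat state $a=0$, $\eta=0$.

\medskip\noindent\emph{Step 2.}
Let $M$ be smooth and $\zeta$ constant, both independent of $\eps$. Then
$\theta_+=\nu$ and $J_+=\det(I+rA)$. For $\rho=\rho_+$, \eqref{eq:balance}
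reads
\[
 2\rho+\eps H\rho^2+\tfrac23\eps^2\sigma_2\rho^3+\tfrac12\eps^3\sigma_3\rho^4
 =2+2\eps H+\eps^2(\zeta+\tfrac83\sigma_2)+\eps^3(2\zeta H+4\sigma_3)+O(\eps^4).
\]
Using $|A|^2=H^2-2\sigma_2$ we find
\[
 2\rho=2+\eps H+\eps^2(\zeta-|A|^2)
 +\eps^3\big(\zeta H+\tfrac34H^3-3H\sigma_2+\tfrac72\sigma_3\big)+O(\eps^4).
\]
The sheet $S_+$ is the normal graph of $h=\eps\rho$. The derivatives of $h$
are $O(\eps^2)$, so $H_+=H-h|A|^2+h^2\tr A^3-\Delta h+O(\eps^3)$. That is,
\[
 \eps H_+=\eps H-\eps^2|A|^2
 +\eps^3\big(\tr A^3-\tfrac12H|A|^2-\tfrac12\Delta H\big)+O(\eps^4).
\]
Since $\tr A^3=H^3-3H\sigma_2+3\sigma_3$, we obtain
\[
 \Psi_+=\eps H_++2+2\eps^2\zeta-2\rho
 =\eps^2\zeta+\eps^3\big(\Q'(M)-\zeta H\big)+O(\eps^4).
\]
Per unit area of $M$, the side $+$ contributes the following amounts to $P$,
to $\eps^{-2}\W_1$ and to $2|E|/\eps$, up to $O(\eps^3)$:
\begin{align*}
 J_+(h)&=1+\eps H+\eps^2(\tfrac12H^2+\sigma_2),\\
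 \eps^{-2}\Big(\int_h^\ell rJ_+\,dr-\int_0^hrJ_+\,dr\Big)
 &=1+\eps H+\eps^2(\zeta-\tfrac14H^2+\tfrac32\sigma_2),\\
 \eps^{-1}m_+(\ell)&=2+2\eps H+\eps^2(\zeta+\tfrac83\sigma_2).
\end{align*}
The first two minus the third give $\eps^2(\frac14H^2-\frac16\sigma_2)$. The
only other terms of order $\eps^2$ in the densities of volume and energy are
multiples of $\eps^2\Delta\eta$, which integrate to zero. This proves
\eqref{eq:vol}.

\medskip\noindent\emph{Step 3.}
We linearize at the flat state, taking $\eps=1$. To first order
$J_\pm=1+r(\pm H-\Delta\eta)$, so \eqref{eq:balance} gives
$\rho_\pm=1+\frac12(\eta-\Delta\eta\pm H)$. Also $H_\pm=\pm H-\Delta\rho_\pm$,
$V_\pm=\pm v+\dot\rho_\pm$ and $\dot H=-\Delta v$. Hence, to first order,
\[
 \Psi_e=\eta+\tfrac12\Delta\eta+\tfrac12\Delta^2\eta,\qquad
 V_o=v-\tfrac12\Delta v,\qquad V_e=\tfrac12(1-\Delta)\dot\eta .
\]
Together with Steps 1 and 2, this gives \eqref{eq:Psi}, \eqref{eq:V},
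\eqref{eq:rho} and the area elements.
\end{proof}

\section{Convergence to the Willmore flow}\label{sec:flow}

Throughout this section $(M_t)$ is as in the Main Theorem. We parametrize it
by embeddings $\Phi_t$ of $M_0$ that move in the normal direction, and we
identify functions on $M_t$ with functions on $M_0$. We write the proofs for
the constrained flow. For the unconstrained one, set $\lambda$ and $\Lambda_U$
below equal to zero, and delete the third equation and the condition on
$\Theta$.

\subsection{Reduction to a regular system}
The unknown is $U=(\psi,\xi,\lambda)$, where $\psi,\xi$ are functions on
$M_0\times[0,T]$ and $\lambda$ is a function of time. To $U$ we associate the
bilayer $E$ whose ridge $M$ is the image of $\Phi_t+\psi\nu_t$ and whose
profile is $\zeta=\lambda+\xi$. We use the redundancy in this splitting to
handle the volume constraint. Define
\begin{gather*}
 \cI\coloneqq\Big(1+\frac{\eps^2}2\lambda\Big)|M|
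 +\frac{4\eps^2}3\int_M\sigma_2,\qquad
 \Theta\coloneqq\frac1{\eps^2}\Big(\frac{|E|}{2\eps}-\cI\Big),\\
 \Lambda_U\coloneqq\frac1{\eps^2}\fint_{\partial E}\Psi-\frac{2\Theta}{|M|},
\end{gather*}
and consider the system $\cN(U)=0$, where
\begin{equation}\label{eq:system}
 \cN_1\coloneqq V_o+\eps^{-3}\Psi_o,\qquad
 \cN_2\coloneqq\eps V_e+\eps^{-2}\Psi_e-\Lambda_U,\qquad
 \cN_3\coloneqq\frac{d\cI}{dt}.
\end{equation}
The term $\Theta$ in $\Lambda_U$ is a constraint stabilization in the spirit
of \cite{Ba}.

\begin{lemma}\label{lem:reduction}
If $\cN(U)=0$ and $\Theta=0$ at $t=0$, then $\Theta\equiv0$ and $E(t)$
satisfies \eqref{eq:flow}.
\end{lemma}

\begin{proof}
The first two equations say that $V=-\eps^{-3}\Psi+\eps^{-1}\Lambda_U$ on
$\partial E$. Integrating gives
$\frac d{dt}|E|=-2\eps^{-1}\Theta P(E)/|M|$. As $\cI$ is constant,
$\Theta'=-\eps^{-4}\Theta P(E)/|M|$, and so $\Theta\equiv0$. Therefore
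$V=-\eps^{-3}(\Psi-\fint\Psi)$, which is \eqref{eq:flow} by
Lemma~\ref{lem:bilayer}.
\end{proof}

From now on $\Rem$ may also depend smoothly on $\lambda$, on $\eps^2\lambda'$,
and on integrals over $M$ of remainders. Proposition~\ref{prop:normal} gives
\[
 \Theta=\frac12\int_M\xi+\eps^2\Rem,\qquad
 \frac1{\eps^2}\fint_{\partial E}\Psi=\fint_M\zeta+\eps^2\Rem,
 \qquad\text{hence}\qquad\Lambda_U=\lambda+\eps^2\Rem .
\]
We have $\eps^4\dot\zeta=\eps^4\dot\xi+\eps^2\Rem$ and
$\frac d{dt}\int_M\sigma_2=3\int_M\sigma_3v$. Therefore
\begin{equation}\label{eq:N}
\begin{split}
 \cN_1&=(1-\tfrac12\eps^2\Delta)v+\Q'(M)-(\lambda+\xi)H+\BB+\eps^2\Rem,\\
 \cN_2&=\tfrac12\eps^4(1-\eps^2\Delta)\dot\xi+\PP\xi+\eps^2\Rem,\\
 \cN_3&=\tfrac12|M|\,\eps^2\lambda'+\int_MHv+\eps^2\Rem,
\end{split}
\end{equation}
where all geometric quantities refer to $M$, and $\BB$ acts on $\xi$.

We work in the Besov spaces $B^s=B^s_{2,\infty}(M_0)$, with $s>n/2$. Given a
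metric, let $\Pi_j$ be the spectral projection of $\sqrt{1-\Delta}$ onto
$[2^j,2^{j+1})$. Then
\[
 \|f\|_s\coloneqq\sup_{j\ge0}2^{js}\|\Pi_jf\|_{L^2}
\]
is a norm on $B^s$, and the metrics of the $M_t$ give uniformly equivalent
norms. The space $B^s$ is an algebra, it embeds in $C^k$ for $s>k+n/2$, and
composition with a smooth function is bounded on its bounded sets
\cite[Chapters 4 and 5]{RS}. By Taylor's formula, composition is then a smooth
map whose derivatives are bounded on bounded sets. We put
\begin{align*}
 [U]&\coloneqq\|\psi\|_{s+4}+\|\xi\|_s+\eps^4\|\xi\|_{s+4}+|\lambda|,\\
 \|U\|_\X&\coloneqq\operatorname*{ess\,sup}_t\Big([U]+\|\partial_t\psi\|_s
 +\eps^2\|\partial_t\psi\|_{s+2}+\eps^4\|\partial_t\xi\|_s
 +\eps^6\|\partial_t\xi\|_{s+2}+\eps^2|\lambda'|\Big),
\end{align*}
and we let $\Y$ be the space of essentially bounded functions of time with
values in $B^s\times B^s\times\R$. Elements of $\X$ are Lipschitz in time with
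values in $L^2$, so $[U(t)]\le\|U\|_\X$ for every $t$. By interpolation,
$\|U\|_\X$ controls the $B^s$ norms of all entries of
\[
 \mathbf p=(\nabla^k\psi)_{k\le4},\qquad
 \mathbf q=\big((D^k\partial_t\psi)_{k\le2},\ (D^k\xi)_{k\le4},\
 (\eps^4D^k\partial_t\xi)_{k\le2},\ \lambda,\ \eps^2\lambda'\big).
\]

\begin{lemma}[Linearization]\label{lem:structure}
Let $\bar U$ satisfy $\|\bar U\|_\X\le K$ and
$\sup_t\|\bar\psi\|_{s+4}\le K\eps^2$. There is $\delta>0$ such that, for
small $\eps$, $\cN$ is a $C^2$ map from $B_\delta(\bar U)\subset\X$ to $\Y$,
with bounds independent of $\eps$. Moreover $d\cN(\bar U)=\cL+O(\eps)$ in
operator norm, where
\begin{equation}\label{eq:L}
\begin{split}
 \cL_1U&=(1-\tfrac12\eps^2\Delta)\partial_t\psi+\tfrac12\Delta^2\psi
 -\lambda H+\cK\xi+\cT_1\psi,\\
 \cL_2U&=\tfrac12\eps^4(1-\eps^2\Delta)\partial_t\xi+\PP\xi+\cT_2\psi,\\
 \cL_3U&=\tfrac12|M_0|\,\eps^2\lambda'+\int_{M_t}H\partial_t\psi+\cT_3\psi .
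\end{split}
\end{equation}
Here $\Delta$ and $H$ refer to $M_t$. At each time, $\|\cK\xi\|_s$ is bounded
by $C$ times the terms of the $\X$-norm that contain $\xi$, and the $\cT_i$
are uniformly bounded from $B^{s+3}$ to $B^s$, or to $\R$ if $i=3$.
\end{lemma}

\begin{proof}
If $\delta$ is small, the graphs $M$ are embedded and have tubular
neighbourhoods of uniform width. Let $\tau$ be the tangential part of
$\partial_t(\Phi_t+\psi\nu_t)$, whose normal part is $v$. Both $v$ and $\tau$
are smooth in $(\psi,\nabla\psi)$ and affine in $\partial_t\psi$, and
$\dot\xi=\partial_t\xi-\tau\cdot\nabla\xi$. The connections of $M$ and $M_t$
differ by a smooth function of $(\psi,\nabla\psi,\nabla^2\psi)$. Hence each
entry of \eqref{eq:jet} is a smooth function of $\eps$, of the point and time,
and of $(\mathbf p,\mathbf q)$. So $\cN$ is built from compositions with
smooth functions and from integrals, and the first claim follows.

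When we expand $D^kv$, $D^k\xi$ and $\eps^4D^k\dot\xi$ in this way, every term
other than the one of highest order in $\partial_t\psi$, $\xi$ or
$\partial_t\xi$, respectively, has a spare factor $\eps$. Thus, by
\eqref{eq:N}, $\cN$ is the sum of three parts: the term $\Q'(M)$ in the first
component; an expression that is affine in $\mathbf q$, with coefficients
depending only on $(\psi,\nabla\psi,\nabla^2\psi)$; and $\eps$ times a map
with uniformly bounded derivatives. We may differentiate at $\mathbf p=0$,
with an error $O(\eps^2)$. The derivative in $\mathbf q$ gives the terms of
\eqref{eq:L} that contain $\partial_t\psi$, $\xi$ and $\lambda$. The
derivative in $\mathbf p$ gives $\frac12\Delta^2\psi$, which comes from
$-\frac12\Delta H$, and terms of order at most three with coefficients bounded
in $B^s$.
\end{proof}

\subsection{Uniform linear estimates}
The reason for choosing $B^s_{2,\infty}$ is that it has maximal regularity in
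$L^\infty$ with respect to time, a phenomenon that goes back to Da Prato and
Grisvard \cite{DG}. We need it uniformly in $\eps$.

\begin{lemma}\label{lem:scalar}
Fix a metric, and let $\eps\le1$ and $0\le\omega\le\frac14$. Let
$(\alpha,\beta)$ be one of the two pairs
\[
 \big(1-\tfrac12\eps^2\Delta,\ 1+\tfrac12\Delta^2\big),\qquad
 \big(\tfrac12\eps^4(1-\eps^2\Delta),\ \PP\big).
\]
Then the solution of $\alpha\partial_tw+\beta w=f$ satisfies, for a.e.\ $t>0$,
\[
 e^{\omega t}\big(\|\beta w(t)\|_s+\|\alpha\partial_tw(t)\|_s\big)
 \le C\|\beta w(0)\|_s
 +C\operatorname*{ess\,sup}_{t'\le t}e^{\omega t'}\|f(t')\|_s .
\]
Moreover $\|\PP w\|_s$ is uniformly equivalent to $\|w\|_s+\eps^4\|w\|_{s+4}$.
\end{lemma}

\begin{proof}
The last claim follows from $1-\frac12x+\frac12x^2\ge\frac12+\frac38x^2$. On
the range of $\Pi_j$, the eigenvalues of $\beta/\alpha$ lie in an interval
$[c_j,Cc_j]$ with $c_j\ge\frac12$ and $C$ universal. Duhamel's formula gives
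\[
 \|\Pi_j\beta w(t)\|_{L^2}\le e^{-c_jt}\|\Pi_j\beta w(0)\|_{L^2}
 +C\int_0^tc_je^{-c_j(t-t')}\|\Pi_jf(t')\|_{L^2}\,dt' .
\]
Multiply by $2^{js}e^{\omega t}$ and take the supremum over $j$. The bound on
$\alpha\partial_tw$ then follows from the equation.
\end{proof}

\begin{prop}\label{prop:linear}
For small $\eps$, the problem $\cL U=f\in\Y$, $U(0)=U_0$, has a unique
solution in $\X$, and $\|U\|_\X\le C([U_0]+\|f\|_\Y)$.
\end{prop}

\begin{proof}
It is enough to prove this on intervals $[t_0,t_0+\tau]$, with $\tau$
independent of $\eps$ and $t_0$. Subtracting the constant extension of the
initial value, we may assume $U(t_0)=0$. We freeze $\Delta$, $H$ and the area
element at time $t_0$. This changes $\cL$ by $O(\tau)$ in operator norm.

Let $\tilde H=(1-\frac12\eps^2\Delta)^{-1}H$. It is bounded in every $C^k$,
and $\gamma\coloneqq\int\tilde HH$ is bounded below for small $\eps$, because
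a closed hypersurface has $H\not\equiv0$. We replace the third equation by
\begin{equation}\label{eq:ode}
 \cL_3U-\int\tilde H\cL_1U=\tfrac12|M_0|\eps^2\lambda'+\gamma\lambda
 -\int\tilde H\cK\xi+\cT_3\psi
 -\int\big(\tfrac12\psi\Delta^2\tilde H+\tilde H\cT_1\psi\big).
\end{equation}
Interpolation gives
\[
 \|\psi(t)\|_{s+3}\le\|\psi(t)\|_s^{1/4}\|\psi(t)\|_{s+4}^{3/4}
 \le C\tau^{1/4}\|U\|_\X .
\]
So, with an error $O(\tau^{1/4})$ in operator norm, we may drop $\cT_2\psi$
and the terms of \eqref{eq:ode} that contain $\psi$, and replace $\cT_1\psi$
by $\psi$ in $\cL_1$. The resulting system is triangular. We solve first for
$\xi$ by Lemma~\ref{lem:scalar}. Next we solve the ordinary differential
equation for $\lambda$, which bounds $|\lambda|+\eps^2|\lambda'|$ by the
supremum of its right-hand side. Finally we solve for $\psi$ by
Lemma~\ref{lem:scalar}. The bounds do not depend on $\eps$ or $\tau$, so a
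Neumann series completes the proof when $\tau$ is small.
\end{proof}

\subsection{The bilayer follows the limit flow}
We can now solve the nonlinear problem, for a class of initial data that
contains the tubes.

\begin{theorem}\label{thm:flow}
Let $\|\psi_0\|_{s+4}\le K\eps^2$ and $\|\zeta_0\|_{s+4}\le K$. For small
$\eps$ there is $U\in\X$ with $\cN(U)=0$ and $\Theta\equiv0$, whose initial
bilayer is the one given by $\psi_0$ and $\zeta_0$. It satisfies
\[
 \|U\|_\X\le C,\qquad\sup_t\|\psi\|_{s+4}\le C\eps^2,\qquad
 \sup_{t\ge\eps}\big(\|\xi\|_s+|\lambda-\Lambda|\big)\le C\eps^2 .
\]
\end{theorem}

\begin{proof}
For given $\psi_0$ and $\zeta_0$, the condition $\Theta=0$ is an affine
equation for $\lambda_0$. Its solution is
$\lambda_0=\fint\zeta_0+O(\eps^2)$, and we set $\xi_0=\zeta_0-\lambda_0$.

\medskip\noindent\emph{Step 1.}
We construct an approximate solution. Suppose that $\eps^{-2}\psi$,
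$\partial_t\psi$, $\xi$ and $\eps^4\partial_t\xi$ are bounded in $B^{s+4}$,
and that $\lambda$ and $\eps^2\lambda'$ are bounded. Then the geometry of $M$
differs from that of $M_t$ by $O(\eps^2)$, the velocity is
$v=-\Q'(M_t)+\Lambda H+\partial_t\psi+O(\eps^2)$, and each derivative $D$
gains a factor $\eps$. In particular
$\BB=bH\eps^4\partial_t\xi+O(\eps^2)$ for a universal constant $b$. Using
\eqref{eq:N} and the fact that \eqref{eq:limit} preserves area, we get, up to
$O(\eps^2)$ in $\Y$,
\begin{equation}\label{eq:approx}
\begin{gathered}
 \cN_1=\partial_t\psi-(\lambda-\Lambda+\xi)H+bH\eps^4\partial_t\xi,\qquad
 \cN_2=\tfrac12\eps^4\partial_t\xi+\xi,\\
 \cN_3=\tfrac12|M_0|\eps^2\lambda'+\int_{M_t}H\partial_t\psi .
\end{gathered}
\end{equation}
Let $H_0$ be the mean curvature of $M_0$, and put
\begin{gather*}
 \kappa=2\fint_{M_0}H_0^2,\qquad c_0=\lambda_0-\Lambda(0),\qquad
 \varphi=(1+2b)H_0\xi_0,\\
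 e_1=e^{-2t/\eps^4},\qquad e_2=e^{-\kappa t/\eps^2}.
\end{gather*}
We define $\bar U$ by
\begin{align*}
 \bar\psi&=\psi_0+\frac{\eps^4}2(1-e_1)\varphi
 +\frac{\eps^2}\kappa(1-e_2)c_0H_0,\qquad\bar\xi=e_1\xi_0,\\
 \bar\lambda&=\Lambda(t)+c_0e_2-\eps^2(1-e_1)\fint_{M_0}H_0\varphi .
\end{align*}
In the unconstrained case we take $c_0=0$ and $\bar\lambda=0$. This triple has
the prescribed initial value and satisfies the bounds assumed above. Moreover
\[
 \partial_t\bar\psi=e_1\varphi+e_2c_0H_0,\qquad
 \tfrac12|M_0|\eps^2\bar\lambda'=-\int_{M_0}H_0\partial_t\bar\psi+O(\eps^2).
\]
Since $te_1+te_2\le C\eps^2$, we may replace $M_t$ by $M_0$ in every term of
\eqref{eq:approx} that contains $e_1$ or $e_2$. These terms then cancel, and
$\|\cN(\bar U)\|_\Y\le C\eps^2$.

\medskip\noindent\emph{Step 2.}
By Lemma~\ref{lem:structure} and Proposition~\ref{prop:linear}, the operator
$d\cN(\bar U)$, restricted to the elements of $\X$ that vanish at $t=0$, has a
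uniformly bounded inverse. Newton's lemma gives a solution $U$ with
$U(0)=\bar U(0)$ and $\|U-\bar U\|_\X\le C\eps^2$. The estimates follow from
the form of $\bar U$, and $\Theta\equiv0$ by Lemma~\ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We may assume $k\ge4$, and we take $s>k+6+n/2$. By Lemma~\ref{lem:tube}, the
tube around $M_0$ is a bilayer to which Theorem~\ref{thm:flow} applies. By
\eqref{eq:rho} and the estimates of that theorem, the sheets of $E(t)$ are
parametrized by $\Phi_t\pm\eps\nu_t+O(\eps^2)$ in $B^s$. So they are normal
graphs over $M_t$, and $f_\pm$ obey the stated bound. The estimate of the
energy follows from \eqref{eq:vol}.

For fixed $\eps$, both $U$ and $f_\pm$ are Lipschitz in time with values in
$C^{k+4}$. By Lemma~\ref{lem:reduction}, equation \eqref{eq:flow} holds for
a.e.\ $t$. It expresses $\partial_tf_\pm$ as a continuous function of time
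with values in $C^k$. Hence $f_\pm\in C^1([0,T];C^k)$, the solution is
classical, and it is unique by Lemma~\ref{lem:unique}.
\end{proof}

\begin{remark}
The last estimate in Theorem~\ref{thm:flow} says that, after the initial
layers, $\ell=2\eps+\eps^3\Lambda(t)+O(\eps^5)$. The multiplier of the area
constraint can thus be read off from the thickness of the membrane.
\end{remark}

\section{Equilibrium vesicles}\label{sec:equilibria}

Let $M_*$ be a smooth closed embedded hypersurface with
$\Q'(M_*)=\Lambda_*H$, and let $G\subset O(N)$ be a compact group that
preserves it. In this section all functions are $G$-invariant. Let $L$ be the
linearization of $\Q'-\Lambda_*H$ at $M_*$. It is the Hessian of
$\Q-\Lambda_*|\cdot|$, and it is self-adjoint with principal part
$\frac12\Delta^2$.

\begin{defin}
We call $M_*$ \emph{nondegenerate} if $\psi=0$ is the only function with
$L\psi\in\R H$ and $\int H\psi=0$. We call it \emph{strictly stable} if
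$\int\psi L\psi>0$ for every $\psi\ne0$ with $\int H\psi=0$.
\end{defin}

Strict stability implies nondegeneracy. We use the setting of
Section~\ref{sec:flow} with $M_t\equiv M_*$. At $U_*=(0,0,\Lambda_*)$, formula
\eqref{eq:N} shows that the operators in \eqref{eq:L} satisfy
$\frac12\Delta^2+\cT_1=L$ and $\cT_2=\cT_3=0$.

\begin{theorem}\label{thm:equilibria}
Let $M_*$ be nondegenerate, let $k\in\mathbb N$, and let $m=|M_*|+O(\eps^2)$.
For small $\eps$ there is a $G$-invariant critical point $E_\eps$ of $\G_\eps$
among sets of volume $2\eps m$. Its boundary consists of two normal graphs
over $M_*$, of heights $\pm\eps+O(\eps^2)$ in $C^k$.
\end{theorem}

\begin{proof}
We look for a time-independent $U$ with $\cN_1=\cN_2=\cI-m=0$, using the norm
$[\,\cdot\,]$. At $U_*$ these three quantities are $O(\eps^2)$. Their
linearization is, up to $O(\eps)$,
\[
 (\psi,\xi,\lambda)\mapsto
 \Big(L\psi-\lambda H+\cK\xi,\ \PP\xi,\ \int H\psi\Big).
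\]
By Lemma~\ref{lem:scalar}, the second component determines $\xi$ with a
uniform bound. The map $(\psi,\lambda)\mapsto(L\psi-\lambda H,\int H\psi)$
does not depend on $\eps$. It is Fredholm of index zero, and it is injective
by nondegeneracy. So Newton's lemma gives a solution $U_\eps$ with
$[U_\eps-U_*]\le C\eps^2$.

For this solution $\eps^{-2}\Psi=\Lambda_U$ on $\partial E_\eps$. Averaging
gives $\Theta=0$, so $|E_\eps|=2\eps m$. Since $\Psi$ is constant, $E_\eps$ is
critical by Lemmas~\ref{lem:potential} and~\ref{lem:bilayer}. Its boundary is
described as in the proof of the Main Theorem.
\end{proof}

\begin{theorem}\label{thm:longtime}
Let $M_*$ be strictly stable, and let $k\in\mathbb N$. Let $(M_t)_{t\ge0}$ be
a smooth, embedded, $G$-invariant solution of \eqref{eq:limit} that converges
smoothly to $M_*$ as $t\to\infty$. For small $\eps$, the solution of
\eqref{eq:flow} starting from $\{\dist(\cdot,M_0)<\eps\}$ exists for all
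times. Its boundary converges in $C^k$ to that of the equilibrium $E_\eps$ of
the same volume, at an exponential rate independent of $\eps$.
\end{theorem}

\begin{proof}
We first show that $U_\eps$ attracts a ball of fixed radius for the norm
$[\,\cdot\,]$, and then that the solution enters this ball. The number
$m=|E(0)|/(2\eps)$ equals $|M_*|+O(\eps^2)$, so Theorem~\ref{thm:equilibria}
applies.

\medskip\noindent\emph{Step 1.}
We replace $\cN_3$ by $\cN_3+\cI-m$. This does not affect solutions with
$\cI=m$ at the initial time. Let $\X_\omega$ and $\Y_\omega$ be defined like
$\X$ and $\Y$, on $(0,\infty)$ and with a factor $e^{\omega t}$ inside the
supremum. The map $Z\mapsto\cN(U_\eps+Z)$ acts pointwise in time and vanishes
at $0$. So the bounds of Lemma~\ref{lem:structure} hold between these spaces.
Up to $O(\eps)$, its linearization is \eqref{eq:L} with the third line
replaced by $I'+I$, where
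\[
 I=\tfrac12|M_*|\eps^2\lambda+\int H\psi .
\]
By Proposition~\ref{prop:linear}, the linear problem with data
$f\in\Y_\omega$ and $Z_0$ is uniquely solvable on bounded intervals. Put
$F=[Z_0]+\|f\|_{\Y_\omega}$. We claim that, for some small $\omega>0$, its
solution $Z=(\psi,\xi,\lambda)$ satisfies $\|Z\|_{\X_\omega}\le CF$.

Lemma~\ref{lem:scalar} gives the claim for $\xi$, and the third equation gives
$|I|+|I'|\le CFe^{-\omega t}$. The function $\phi=\psi-IH/\int H^2$ satisfies
$\int H\phi=-\frac12|M_*|\eps^2\lambda$. Hence
\[
 (1-\tfrac12\eps^2\Delta)\partial_t\phi+L\phi
 +\frac{2H}{|M_*|\eps^2}\int H\phi=O(Fe^{-\omega t})\qquad\text{in }L^2 .
\]
Strict stability, G\aa rding's inequality and compactness show that, for small
$\eps$,
\[
 \int\phi L\phi+\frac2{|M_*|\eps^2}\Big(\int H\phi\Big)^2
 \ge c\|\phi\|_{H^2}^2 .
\]
Testing the equation with $\phi$ gives $\|\psi\|_{L^2}\le CFe^{-\omega t}$,
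provided $\omega$ is small in terms of $c$. In \eqref{eq:ode} the terms
containing $\psi$ now add up to $-\int\psi L\tilde H$. So that equation gives
$|\lambda|+\eps^2|\lambda'|\le CFe^{-\omega t}$. Finally we apply
Lemma~\ref{lem:scalar} to the first equation, on bounded intervals, and absorb
$\cT_1\psi$ by means of
$\|\psi\|_{s+3}\le\vartheta\|\psi\|_{s+4}+C_\vartheta\|\psi\|_{L^2}$ with
$\vartheta$ small. This proves the claim.

We apply Newton's lemma to $Z\mapsto(\cN(U_\eps+Z),Z(0)-Z_0)$. It yields
$\delta>0$, independent of $\eps$, such that every datum with
$[U_0-U_\eps]\le\delta$ has a global solution with
$[U(t)-U_\eps]\le C\delta e^{-\omega t}$.

\medskip\noindent\emph{Step 2.}
Choose $T$ so large that $M_T$ is a graph over $M_*$ with $B^{s+4}$ norm at
most $\delta/4$, and that $|\Lambda(T)-\Lambda_*|\le\delta/4$. We apply
Theorem~\ref{thm:flow} on $[0,T]$, among $G$-invariant functions and with a
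larger Besov index. At time $T$ the quantities $\psi$, $\xi$ and
$\lambda-\Lambda(T)$ are $O(\eps^2)$ in $C^j$, for some $j>s+5$. Writing the
ridge as a graph over $M_*$, we obtain a datum with $[U_0-U_\eps]\le\delta$
for small $\eps$. The conditions $\Theta=0$ and $\cI=m$ do not depend on the
parametrization, so they hold for this datum. Step 1 and
Lemma~\ref{lem:reduction} complete the proof.
\end{proof}

For the application we use the Lawson surfaces $\xi_{g,1}\subset\mathbb S^3$
\cite{La}. They are embedded minimal surfaces of genus $g$, hence Willmore
surfaces, and $\xi_{1,1}$ is the Clifford torus. They are \emph{strongly
stable}: the second variation of the Willmore energy is nonnegative, and it
vanishes only on normal components of conformal Killing fields. This is due to
Weiner \cite{We} for $g=1$. For $g\ge2$ it is due to Kusner and Wang
\cite{KW}, building on Kapouleas and Wiygul \cite{KaW}.

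\begin{corol}\label{cor:genus}
Let $N=3$, $g\ge0$ and $m>0$. For small $\eps$, the energy $\G_\eps$ has a
critical point among sets of volume $2\eps m$ that is bounded by two surfaces
of genus $g$. As $\eps\to0$, both converge to a round sphere if $g=0$, and to
a stereographic image of $\xi_{g,1}$ if $g\ge1$. The limit surface is strictly
stable for a finite group $G$, so Theorem~\ref{thm:longtime} applies to it.
\end{corol}

\begin{proof}
Here $\Q$ is the Willmore energy plus a constant, $\Lambda_*=0$, and we can
dilate $M_*$ so that its area is $m$. It remains to check strict stability.
For $g=0$ take $G=\{\pm\mathrm{Id}\}$. On the unit sphere
$L=\frac12\Delta(\Delta+2)$, which is positive on even functions of mean zero.

Let $g\ge1$. In suitable coordinates $(z,w)\in\mathbb C^2$, the surface
$\xi_{g,1}$ is invariant under the maps
\[
 z\mapsto e^{2\pi i/(g+1)}z,\qquad z\mapsto\bar z,\qquad w\mapsto\bar w,
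\]
and it meets the circle $\{z=0\}$ only at the four points where $w^4=-1$; see
\cite{La,KaW}. We project stereographically from $(0,1)$. The image $M_*$ is a
closed embedded Willmore surface. It is invariant under the group $G$
generated by a rotation of order $g+1$ about the vertical axis, a vertical
mirror, and the horizontal mirror. This group fixes no nonzero vector and no
nonzero infinitesimal rotation. So the only $G$-invariant conformal Killing
fields of $\R^3$ are the multiples of $x$. By conformal invariance, strong
stability and averaging over $G$, the form $\int\psi L\psi$ is nonnegative,
and among invariant functions it vanishes only on multiples of $x\cdot\nu$.
Since $\int H\,x\cdot\nu=2|M_*|\neq0$, the surface is strictly stable.
\end{proof}

We make no claim about stability under perturbations that break the symmetry.
For $g\ge1$ these include M\"obius deformations, along which $\Q$ is constant.

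\appendix
\section{Tubes are bilayers}\label{sec:tube}

\begin{lemma}\label{lem:tube}
Let $s>n/2$. For small $\eps$, the set $\{\dist(\cdot,M_0)<\eps\}$ is the
bilayer whose ridge is the normal graph of $\eps^2\phi$ over $M_0$ and whose
profile is $\zeta$, for some functions with
$\|\phi\|_{s+4}+\|\zeta\|_{s+4}\le C$.
\end{lemma}

\begin{proof}
Let $\mathsf d$ be the signed distance from $M_0$. We have to solve
$\mathsf d(X_\pm(\cdot,h_\pm))=\pm\eps$. In this proof $D$ and $\Delta$ refer
to $M_0$, and $\Rem$ is a smooth function of $\eps$, of the point, and of
$(D^k\phi,D^k\zeta)_{k\le2}$. The graph $M$ of $\eps^2\phi$ has
\[
 A=A_0-D^2\phi+\eps\Rem,\qquad\nu=\nu_0-\eps D\phi+\eps^2\Rem .
\]
Since $\nabla\ell=\eps^2\Rem$ is tangent to $M$, it follows that
$\pm\theta_\pm\cdot\nu_0=1-\frac12\eps^2|D\phi|^2+\eps^3\Rem$. The component
of $h_\pm\theta_\pm$ tangent to $M_0$ is $\eps^2\Rem$, so it changes
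$\mathsf d$ only by $\eps^4\Rem$. By \eqref{eq:rho},
\[
 \pm\mathsf d(X_\pm(\cdot,h_\pm))=\eps\pm\eps^2\Big(\phi+\frac H2\Big)
 +\frac{\eps^3}2\Big((1-\eps^2\Delta)\zeta-|A|^2-|D\phi|^2\Big)+\eps^4\Rem .
\]
Taking odd and even parts, the two equations become
\[
 (1-\tfrac12\eps^2\Delta)\phi=-\tfrac12H_0+\eps\Rem,\qquad
 (1-\eps^2\Delta)\zeta=|A_0-D^2\phi|^2+|D\phi|^2+\eps\Rem .
\]
We use the norm $\|\cdot\|_{s+4}+\eps^2\|\cdot\|_{s+6}$ for the unknowns and
$\|\cdot\|_{s+4}$ for the equations. The pair
$(\phi,\zeta)=(-\frac12H_0,|A_0|^2)$ solves the system up to $O(\eps)$. The
linearization there is triangular up to $O(\eps)$, and its diagonal entries
have uniformly bounded inverses. Newton's lemma gives an exact solution. Each
sheet $S_\pm$ is then a normal graph over $M_0$ contained in
$\{\mathsf d=\pm\eps\}$, so it is all of this parallel hypersurface.
\end{proof}

\end{document}
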